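\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Li}{Li}

\begin{document}
\title{A Short Proof of Parry's Polynomial Meinardus Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parry's variation of Meinardus' theorem gives the asymptotics of the coefficients of $\prod(1-zq^m)^{-a_m}$ for complex $|z|<1$. We give a short proof, with the same hypotheses and error term, that needs no Farey dissection. We also show that one of the five hypotheses is redundant.
\end{abstract}
\maketitle

Let $S$ be a set of positive integers, and give the weight $z^j$ to each partition of $n$ into $j$ parts from $S$. The total weight is a polynomial $Q_n(z)$. These polynomials are generated by the case $a_m=1_S(m)$ of the product
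\[
P(z,q)=\prod_{m=1}^\infty (1-zq^m)^{-a_m}=1+\sum_{n=1}^\infty Q_n(z)q^n .
\]
We allow real exponents $a_m$ and take $z$ in the open unit disk $\mathbb D$.

For $z=1$, Meinardus \cite{M} deduced the growth of the coefficients from the behavior of $\sum a_mm^{-s}$, under a hypothesis that makes $q=1$ the dominant singularity. For ordinary partitions, Wright \cite{W} treated $z>0$. Boyer and Goh \cite{BG} described the case of complex $z$, where the dominant root of unity changes with $z$, and Boyer and Parry \cite{BP1} treated plane partitions. The general theorem is due to Parry \cite{P,Pthesis}. It has been used to locate the zeros of $Q_n$ \cite{BP2}, and its proof is the model for later work on $|z|=1$ \cite{BFG}. We know of no other proof of the general theorem.

Parry cuts Cauchy's integral into Farey arcs and bounds each arc by solving a trigonometric maximum problem. He tunes the order of the dissection so that the remainders fit into a uniform gap between the dominant roots of unity and the others. He then trims the dominant arcs and applies a saddle point theorem from the literature.

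We keep his Mellin transform and his circle, but ask only where on that circle the integrand can be nearly maximal. The answer comes from the fact that a half plane $\Re v\ge a>0$ is closed under weighted geometric means. Together with Dirichlet's approximation theorem, this shows that nearly maximal points accumulate, after rescaling, only at saddle points. One limiting argument thus replaces both the minor arc estimates and the trimming of the major arcs, and there are no constants to balance. What remains is a single Gaussian integral, which serves for both cases of the theorem. No result of \cite{P} is used.

Two ingredients have earlier sources. Lemma \ref{mean} is a form of Parry's maximum lemma, and the inequality by which we prove it is the scalar case of one for accretive operators \cite{RMF}. The pointwise use of Dirichlet's theorem is classical in the circle method; for partitions see \cite{TWL,DT}.

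\section{Statement of Main Theorem}

Write $e(x)=e^{2\pi ix}$ and $s=\sigma+it$. Powers and arguments are principal, with $\arg\in(-\pi,\pi]$. For $h,k\in\mathbb N$ put
\[
D_{h,k}(s)=\sum_{m=1}^\infty \frac{a_m\,e(hm/k)}{m^s}.
\]
Fix $-1<\sigma_0<0<s_0<c$. Parry's first three assumptions are the following.
\begin{enumerate}
\item Every $D_{h,k}$ converges absolutely and uniformly for $\sigma>c$.
\item Every $D_{h,k}$ continues analytically to $\sigma\ge\sigma_0$, apart from at most a simple pole at $s_0$. Its residue there is denoted by $A_{h,k}$.
\item For some $C_1,C_2>0$, all $h,k$ and all $\sigma_0\le\sigma\le c$,
\[
|(s-s_0)D_{h,k}(s)|\le C_1(1+|t|)^{C_2}k^{s_0+|\sigma|}.
\]
\end{enumerate}
Since $A_{lh,k}$ and $D_{lh,k}(0)$ are periodic in $l$, the series
\[
\Phi_{h,k}(z)=\Gamma(s_0+1)\sum_{l=1}^\infty A_{lh,k}\frac{z^l}{l^{s_0+1}},
\qquad
\Omega_{h,k}(z)=\sum_{l=1}^\infty D_{lh,k}(0)\frac{z^l}{l}
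\]
are holomorphic on $\mathbb D$. They describe $P$ near $q=e(h/k)$.

\begin{prop}\label{local}
Assume {\rm(1)--(3)} and let $B=C_2+s_0+1$. Uniformly for $h,k\in\mathbb N$, $\Re w>0$ and $z$ in a compact subset of $\mathbb D$, we have $\Omega_{h,k}(z)=O(k^{s_0})$ and
\[
\ln P\bigl(z,e(h/k)e^{-w}\bigr)=\frac{\Phi_{h,k}(z)}{s_0w^{s_0}}+\Omega_{h,k}(z)
+O\left(k^{s_0}|kw|^{-\sigma_0}\Bigl(\frac{|w|}{\Re w}\Bigr)^{B}\right).
\]
\end{prop}

\begin{mydef}
A \emph{pair} $(h,k)$ consists of coprime integers with $1\le h\le k$. Put
\[
L_{h,k}(z)=\Phi_{h,k}(z)^{1/(s_0+1)},\qquad
\omega_{h,k,n}(z)=e(-hn/k)\exp\Omega_{h,k}(z).
\]
Fix a set $D\subset\mathbb D$ and a pair $(h_0,k_0)$, and write $\ell(z)=\Re L_{h_0,k_0}(z)$. Let $\mathcal M$ be the set of pairs for which $\Re L_{h,k}=\ell$ throughout $D$. The \emph{phase} of $(h_0,k_0)$ is
\[
R(h_0,k_0)=\{z\in D:\ \Re L_{h,k}(z)<\ell(z)\text{ for every pair }(h,k)\notin\mathcal M\}.
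\]
\end{mydef}

The last two assumptions concern a nonempty compact set $X\subset R(h_0,k_0)$.
\begin{enumerate}
\setcounter{enumi}{3}
\item On $X$, the function $\ell$ lies between two positive constants.
\item As $k\to\infty$, $\Re L_{h,k}(z)\to0$ uniformly over pairs $(h,k)$ and $z\in X$.
\end{enumerate}
Together they imply that $\mathcal M$ is finite. Set
\[
T_n(W)=\sqrt{\frac{W}{2\pi(s_0+1)\,n^{\frac{s_0+2}{s_0+1}}}}\,
\exp\left(\frac{s_0+1}{s_0}\,n^{\frac{s_0}{s_0+1}}W\right)
\]
and
\[
\mu=\min\left(\frac{-\sigma_0}{s_0+1},\ \frac{s_0}{2s_0+2}\right).
\]

\begin{theorem}[Parry]\label{main}
Assume {\rm(1)--(5)}, and suppose that each $(h,k)\in\mathcal M$ satisfies one of the conditions
\[
\text{\rm(a)}\ \ \Phi_{h,k}(X)\cap(-\infty,0]=\emptyset,
\qquad
\text{\rm(b)}\ \ \Phi_{h,k}(X)\subset(-\infty,0].
\]
Then
\[
Q_n(z)=\sum_{(h,k)\in\mathcal M}\omega_{h,k,n}(z)\,\tilde I_{h,k,n}(z),
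\]
where, with $T=T_n(L_{h,k}(z))$ and uniformly on $X$ as $n\to\infty$,
\[
\tilde I_{h,k,n}(z)=
\begin{cases}
T+O(n^{-\mu}|T|)&\text{in case {\rm(a)}},\\
2\Re T+O(n^{-\mu}|T|)&\text{in case {\rm(b)}}.
\end{cases}
\]
If $D$ is open, then {\rm(a)} or {\rm(b)} for $(h_0,k_0)$ implies the same condition for all of $\mathcal M$.
\end{theorem}

\begin{remark}
In \cite{P} the set $D$ is a domain, and (a) or (b) is imposed on $(h_0,k_0)$ alone. The last sentence of the theorem recovers that formulation. Allowing other sets also covers the examples of \cite{P} with $D=(-1,1)$.

Our functions are the same as Parry's. Substituting the finite Fourier expansions $A_{h,k}=\sum_{j\bmod k}\hat A(j)e(hj/k)$ and $D_{h,k}(0)=\sum_{j\bmod k}\hat D(j)e(hj/k)$ gives his expressions
\begin{align*}
\Phi_{h,k}(z)&=\Gamma(s_0+1)\sum_{j\bmod k}\hat A(j)\Li_{s_0+1}\bigl(e(hj/k)z\bigr),\\
\omega_{h,k,n}(z)&=e(-hn/k)\prod_{j\bmod k}\bigl(1-e(hj/k)z\bigr)^{-\hat D(j)},
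\end{align*}
where $\Li_s(z)=\sum_{l\ge1}z^l/l^s$. The first is $s_0w^{s_0}\Psi_{h,k}(z,w)$ in his notation.
\end{remark}

Parry conjectured that (4) and (5) can be relaxed. The next result, which is not needed for Theorem \ref{main}, shows that (5) can be deleted.

\begin{prop}\label{redundant}
Under {\rm(1)--(3)}, $\Phi_{h,k}(z)=O(k^{-s_0})$ uniformly over pairs $(h,k)$ and $z$ in a compact subset of $\mathbb D$. In particular {\rm(5)} holds.
\end{prop}

\section{Examples}

Two known formulas illustrate the two cases. Take $a_m=m^{s_0-1}$ with $s_0=1$ or $2$, and $D=\mathbb D\setminus\{0\}$. Here
\[
D_{h,k}(s)=k^{s_0-1-s}\sum_{r=1}^k e(hr/k)\,\zeta(s-s_0+1,r/k),
\]
and (1)--(3) follow from the standard properties of the Hurwitz zeta function \cite[Chapter 12]{A}. The residue $A_{h,k}$ is $1$ if $k\mid h$ and $0$ otherwise. Hence, for every pair,
\[
\Phi_{h,k}(z)=\frac{\Gamma(s_0+1)}{k^{s_0+1}}\Li_{s_0+1}(z^k).
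\]
Also $\omega_{1,1,n}(z)=(1-z)^{-\zeta(1-s_0)}$.

\subsection{Ordinary Partitions}
Let $s_0=1$. Every $x\in(0,1)$ lies in $R(1,1)$, and case (a) gives Wright's formula \cite{W}
\[
Q_n(x)\sim\frac{\sqrt{1-x}\,\Li_2(x)^{1/4}}{2\sqrt\pi\,n^{3/4}}\exp\left(2\sqrt{n\Li_2(x)}\right).
\]

\subsection{Plane Partitions}
Let $s_0=2$ and $-\frac12\le x<0$. Then $L_{1,1}(x)=re^{i\pi/3}$ with $r=|2\Li_3(x)|^{1/3}$. Since $\Li_3(x^2)<|\Li_3(x)|$, we have $|L_{h,k}(x)|<r/2$ for $k\ge2$, so $x\in R(1,1)$. Case (b) gives, in agreement with \cite{BP1},
\[
Q_n(x)=2(1-x)^{\frac1{12}}\sqrt{\frac{r}{6\pi n^{4/3}}}\;e^{\frac34rn^{2/3}}
\left(\cos\Bigl(\tfrac{3\sqrt3}{4}rn^{2/3}+\tfrac\pi6\Bigr)+O(n^{-\mu})\right).
\]

\section{Proof of Proposition \ref{local}}

Let $G(q)=\sum_{m\ge1}a_mq^m$. By (1) and the Cahen--Mellin formula for $e^{-mw}$,
\[
G\bigl(e(h/k)e^{-w}\bigr)=\frac1{2\pi i}\int_{\sigma=c+1}\Gamma(s)D_{h,k}(s)w^{-s}\,ds .
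\]
Put $\kappa=\Re w/|w|=\cos\arg w$, so that $0<\kappa\le1$ and $\kappa\le\frac\pi2-|\arg w|$. In the strip $\sigma_0\le\sigma\le c+1$, away from $s=0$, Stirling's formula gives
\[
\Gamma(s)w^{-s}\ll|w|^{-\sigma}(1+|t|)^{\sigma-1/2}e^{-\kappa|t|}.
\]
By (1) and (3), $D_{h,k}$ grows at most polynomially in this strip. We may therefore move the line to $\sigma=\sigma_0$, where by (3) the integral is
\[
\ll k^{s_0}|kw|^{-\sigma_0}\int_0^\infty(1+t)^{C_2}e^{-\kappa t}\,dt
\ll k^{s_0}|kw|^{-\sigma_0}\kappa^{-B}.
\]
Collecting the residues at $s_0$ and $0$, we obtain
\begin{equation}\label{G}
G\bigl(e(h/k)e^{-w}\bigr)=\Gamma(s_0)A_{h,k}w^{-s_0}+D_{h,k}(0)+O\bigl(k^{s_0}|kw|^{-\sigma_0}\kappa^{-B}\bigr).
\end{equation}
Now $\ln P(z,q)=\sum_{l\ge1}G(q^l)z^l/l$. Replacing $(h,w)$ by $(lh,lw)$ in \eqref{G} multiplies the error bound by $l^{-\sigma_0}\le l$, so summing over $l$ gives the stated expansion. The bound on $\Omega_{h,k}$ follows from (3) at $s=0$. \qed

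\section{Proof of Theorem \ref{main}}

All estimates are uniform for $z\in X$, and we often omit $z$ from the notation. Put
\[
\tau=n^{-1/(s_0+1)},\qquad \lambda=n\tau=\tau^{-s_0}.
\]
By Cauchy's formula,
\begin{equation}\label{cauchy}
Q_n(z)=\frac1{2\pi}\int_0^{2\pi}P(z,q)q^{-n}\,d\theta,\qquad q=e^{-\tau\ell+i\theta}.
\end{equation}

The \emph{saddles} of a pair $(h,k)\in\mathcal M$ are $W=L_{h,k}$ in case (a), and both $W=L_{h,k}$ and $W=\overline{L_{h,k}}$ in case (b). There are finitely many. Each is continuous on $X$ and satisfies $\Re W=\ell$ and $W^{s_0+1}=\Phi_{h,k}$. Thus $W$ is a critical point of
\[
f(v)=v+\frac{\Phi_{h,k}}{s_0v^{s_0}} .
\]
Since $f'''$ is uniformly bounded on the line $\Re v=\ell$, for real $y$ we have
\begin{equation}\label{taylor}
f(W+iy)=\frac{s_0+1}{s_0}W-by^2+O(|y|^3),\qquad b=\frac{s_0+1}{2W}.
\end{equation}
By (4) there is a constant $\beta>0$ with $\Re b\ge2\beta$. Fix $\epsilon>0$ so small that the remainder in \eqref{taylor} has modulus at most $\beta y^2$ for $|y|\le\epsilon$, and that $\epsilon<\min_X|\Im W|$ in case (b). The \emph{window} of the saddle $W$ of $(h,k)$ is the arc
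\[
q=e(h/k)e^{-\tau(W+iy)},\qquad -\epsilon\le y\le\epsilon,
\]
of our circle. For large $n$ the windows are disjoint. The following lemma, proved in Section \ref{outsideproof}, handles the rest of the circle.

\begin{lemma}\label{outside}
There is an $\eta>0$ such that, for all large $n$, all $z\in X$ and all $q$ on the circle $|q|=e^{-\tau\ell}$ outside the windows,
\[
\ln|P(z,q)|\le\lambda(\ell/s_0-\eta).
\]
\end{lemma}

On a window, Proposition \ref{local} and \eqref{taylor} give
\[
P(z,q)q^{-n}=\omega_{h,k,n}\exp\bigl(\lambda f(W+iy)+O(\tau^{-\sigma_0})\bigr)
=\omega_{h,k,n}\,e^{\lambda f(W)}e^{-\lambda by^2+E},
\]
where $E\ll\lambda|y|^3+\tau^{-\sigma_0}$ and $|E|\le\beta\lambda y^2+O(1)$. Since $|e^E-1|\le|E|e^{|E|}$,
\begin{align*}
\int_{-\epsilon}^{\epsilon}e^{-\lambda by^2+E}\,dy
&=\int_{-\epsilon}^{\epsilon}e^{-\lambda by^2}\,dy
+O\left(\int_{\mathbb R}\bigl(\lambda|y|^3+\tau^{-\sigma_0}\bigr)e^{-\beta\lambda y^2}\,dy\right)\\
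&=\sqrt{\frac{\pi}{\lambda b}}\,\Bigl(1+O\bigl(\lambda^{-1/2}+\tau^{-\sigma_0}\bigr)\Bigr).
\end{align*}
Here $\lambda^{-1/2}+\tau^{-\sigma_0}\le 2n^{-\mu}$ and $|d\theta|=\tau\,dy$. The window therefore contributes
\[
\omega_{h,k,n}\,\frac{\tau}{2\pi}\sqrt{\frac{\pi}{\lambda b}}\;e^{\lambda f(W)}\bigl(1+O(n^{-\mu})\bigr)
=\omega_{h,k,n}\,T_n(W)\bigl(1+O(n^{-\mu})\bigr)
\]
to \eqref{cauchy}. Let $\omega_{h,k,n}\tilde I_{h,k,n}$ be the contribution of the one or two windows of $(h,k)$. As $T_n(\overline W)=\overline{T_n(W)}$, this has the required form in both cases.

By Lemma \ref{outside}, the rest of the circle contributes at most
\[
\exp\Bigl(\frac{s_0+1}{s_0}\lambda\ell-\eta\lambda\Bigr)\ll n^{-\mu}\,|\omega_{h_0,k_0,n}\,T_n(L_{h_0,k_0})|
\]
in modulus, and we absorb it into the term for $(h_0,k_0)$. This proves the expansion.

For the last sentence of the theorem, let $D$ be open and $(h,k)\in\mathcal M$. The functions $\Phi_{h,k}$ and $\Phi_{h_0,k_0}$ vanish at $0$ but, by (4), not on $X$. They are therefore open maps, and $D$ contains a disk on which both avoid $(-\infty,0]$. There $L_{h,k}$ and $L_{h_0,k_0}$ are holomorphic with equal real parts, so they differ by a constant. Continue them analytically towards $0$ along a radius containing no other zero of $\Phi_{h,k}\Phi_{h_0,k_0}$. Both continuations tend to $0$, so the constant is $0$. Hence $\Phi_{h,k}=\Phi_{h_0,k_0}$ on $\mathbb D$. \qed

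\subsection{Proof of Lemma \ref{outside}}\label{outsideproof}

We first record the fact about geometric means.

\begin{lemma}\label{mean}
Let $\Phi\in\mathbb C$, $L=\Phi^{1/(s_0+1)}$ and $a>0$. If $\Re v\ge a$ and $\Re(\Phi v^{-s_0})\ge a$, then $\Re L\ge a$. If moreover $\Re L=a$, then either $v=L$, or $\Phi<0$ and $v=\overline L$.
\end{lemma}

\begin{proof}
Put $u=\Phi v^{-s_0}$ and $\gamma=(\arg u+s_0\arg v)/(s_0+1)$. Then $(s_0+1)\gamma$ is an argument of $\Phi$. The principal argument has the least absolute value, so $|\arg L|\le|\gamma|<\pi/2$. Since $\ln\cos$ is strictly concave on $(-\pi/2,\pi/2)$,
\[
(\Re L)^{s_0+1}\ \ge\ |u||v|^{s_0}(\cos\gamma)^{s_0+1}\ \ge\ (\Re u)(\Re v)^{s_0}\ \ge\ a^{s_0+1}.
\]
If $\Re L=a$, all three are equalities. They give in turn $|\arg L|=|\gamma|$, $\gamma=\arg v$ and $\Re v=a$, so $v$ is $L$ or $\overline L$. If $v\ne L$, then $\pm(s_0+1)\arg L$ are distinct arguments of $\Phi$ in $[-\pi,\pi]$, and so $\Phi<0$.
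\end{proof}

Suppose that Lemma \ref{outside} is false. Then there is a sequence of triples $(n,z,q)$, with $n\to\infty$, $z\in X$ and $q$ on the circle outside the windows, along which
\begin{equation}\label{large}
s_0\lambda^{-1}\ln|P(z,q)|\ge\ell(z)-o(1).
\end{equation}

Dirichlet's theorem says that, for real $\xi$ and $N\ge1$, there is a reduced fraction $h/k$ with $1\le k\le N$ and $|\xi-h/k|\le1/(kN)$. Taking $\xi=\theta/2\pi$ and $N=1/(\tau\ln n)$, and reducing $h$ modulo $k$, we find a pair $(h,k)$ with
\[
q=e(h/k)e^{-\tau v},\qquad k\le N,\qquad \Re v=\ell(z),\qquad |\Im v|\le\frac{2\pi\ln n}{k}.
\]
Apply Proposition \ref{local} with $w=\tau v$. Since $|kw|\ll1$ and $B\ge s_0$, both $\Omega_{h,k}$ and the remainder are
\[
\ll k^{s_0}\Bigl(1+\frac{\ln n}{k}\Bigr)^{B}\ll N^{s_0}+(\ln n)^B=o(\lambda).
\]
Thus \eqref{large} becomes
\begin{equation}\label{limit}
\Re\bigl(\Phi_{h,k}(z)v^{-s_0}\bigr)\ge\ell(z)-o(1).
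\end{equation}

Lemma \ref{mean} with $a=\frac12\min_X\ell$ now shows that eventually $\Re L_{h,k}(z)\ge a$. By (5), $k$ is bounded. Then $\Phi_{h,k}(z)$ is bounded, and by \eqref{limit} so is $v$. Pass to a subsequence on which $(h,k)$ is constant, $z\to z^*\in X$ and $v\to v^*$. In the limit,
\[
\Re v^*=\ell(z^*),\qquad \Re\bigl(\Phi_{h,k}(z^*)(v^*)^{-s_0}\bigr)\ge\ell(z^*),
\]
so Lemma \ref{mean} gives $\Re L_{h,k}(z^*)\ge\ell(z^*)$. Because $z^*$ lies in the phase, $(h,k)$ belongs to $\mathcal M$ and equality holds. By the equality case of Lemma \ref{mean}, $v^*=W(z^*)$ for a saddle $W$ of $(h,k)$. The purely imaginary number $v-W(z)$ then tends to $0$, so $q$ eventually lies in the window of $W$. This is a contradiction. \qed

\section{Proof of Proposition \ref{redundant}}

We compare the expansions \eqref{G} at two nearby fractions. Given coprime $h,k$, choose $h',k'\in\mathbb N$ with $h'k-hk'=1$ and $k\le k'<2k$, and put $d=2\pi/(kk')$. For $j=1,2$,
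\[
e(h/k)e^{-jd}=e(h'/k')e^{-(j+i)d}.
\]
Evaluate $G$ at this point in both ways. In \eqref{G} the constant terms and remainders are $O(k^{s_0})$, so
\[
A_{h,k}(1+i/j)^{s_0}-A_{h',k'}\ll (kd)^{s_0}\ll k^{-s_0}\qquad(j=1,2).
\]
The numbers $(1+i)^{s_0}$ and $(1+i/2)^{s_0}$ have different moduli. Subtracting the two relations therefore gives $A_{h,k}\ll k^{-s_0}$.

The residue $A_{lh,k}$ depends only on the fraction $lh/k$, whose reduced denominator is at least $k/l$. Hence $A_{lh,k}\ll(l/k)^{s_0}$, and
\[
\Phi_{h,k}(z)\ll k^{-s_0}\sum_{l=1}^\infty\frac{|z|^l}{l}.
\]
The sum is bounded on compact subsets of $\mathbb D$. \qed

\end{document}
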